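\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,times,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newcommand\eps{\varepsilon}
\newcommand\E{\mathop{\mathbb{E}}}
\newcommand\D{\mathcal{D}}

\title{Distribution-Free Monotonicity Testing Below the Birthday Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a distribution-free monotonicity tester for functions on $\{0,1\}^n$ that draws $O(1/\eps)$ samples and makes $O(n^3(4/3)^{n/2}/\eps)$ queries. For $1.05^{-n}\le\eps\le1/3$ we show that this number of queries is optimal, up to a factor polynomial in $n$, among all testers that draw at most $\sqrt{\eps}\cdot1.09^n$ samples. The lower bound holds for Boolean functions and for adaptive, two-sided testers. With quantum queries, both bounds become their square roots.

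For constant $\eps$, the problem was known to require $2^{\Omega(n)}$ samples and queries [Halevy, Kushilevitz], and to be solvable with $O(2^{n/2})=O(1.415^n)$ samples. With no restriction on the number of samples, our results place its total cost between $1.144^n$ and $1.155^n$. With quantum queries they determine the total cost to be $(4/3)^{n/4}$, up to polynomial factors.
\end{abstract}

\section{Introduction}
For $x,y\in\{0,1\}^n$ write $x\le y$ if $x_i\le y_i$ for every $i$, and let $|x|$ be the Hamming weight of $x$. A function $f\colon\{0,1\}^n\to\mathbb{R}$ is monotone if $f(x)\le f(y)$ whenever $x\le y$. Its distance from monotonicity under a distribution $\D$ is
\[
\eps_\D(f)=\min_{g\text{ monotone}}\ \Pr_{x\sim\D}[f(x)\ne g(x)].
\]
A \emph{distribution-free tester} may query $f$ at points of its choice, and may draw labeled samples $(x,f(x))$ with $x\sim\D$, but it does not know $\D$. It must accept with probability at least $2/3$ if $f$ is monotone, and reject with probability at least $2/3$ if $\eps_\D(f)\ge\eps$. It is one-sided if it never rejects a monotone function, and non-adaptive if its queries do not depend on values of $f$. We also consider testers that receive the same classical samples and query $f$ in superposition. The \emph{cost} of a tester is its number of samples plus its number of queries.

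When $\D$ is uniform and $f$ is Boolean, the problem goes back to~\cite{GGLRS} and is by now well understood. The tester of~\cite{KMS} makes $\tilde O(\sqrt n/\eps^2)$ queries. The lower bound of~\cite{CCCPS}, combined with the distance amplification lemma of~\cite{Minzer}, shows that $n^{1/2-o(1)}$ queries are necessary already at an absolute constant distance.

Much less is known when $\D$ is arbitrary. Halevy and Kushilevitz~\cite{HK05} proved that the cost is then at least $2^{cn}$ for some constant $c>0$. Their tester for hypergrids~\cite{HK07} gives nothing non-trivial on the hypercube. To our knowledge, the best upper bound there is the birthday bound: on any $N$-element poset, $O(\sqrt N/\eps)$ samples contain a violation of monotonicity~\cite{FLNRRS,BFH}, which gives $O(2^{n/2}/\eps)$. This tester makes no queries, so it leaves open both the right exponent and whether queries can improve on it. In this note we show that they can, and find by how much. Throughout,
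\[
\beta=\sqrt{4/3}=1.1547\ldots
\]

\begin{thm}\label{thm:upper}
There is a one-sided, non-adaptive, distribution-free tester for functions $f\colon\{0,1\}^n\to\mathbb{R}$ that draws $O(1/\eps)$ samples and makes $O(n^3\beta^n/\eps)$ queries. With the same samples, $O(\sqrt{n^3\beta^n/\eps})$ quantum queries suffice.
\end{thm}

The base $\beta$ and the dependence on $\eps$ are both optimal, even for testers that may draw exponentially many samples.

\begin{thm}\label{thm:lower}
Let $n$ be large enough and $1.05^{-n}\le\eps\le1/3$. Every two-sided, adaptive, distribution-free tester for Boolean functions that draws at most $\sqrt\eps\cdot1.09^n$ samples makes $\Omega(\beta^n/(n\eps))$ queries. If its queries are quantum, it makes $\Omega(\sqrt{\beta^n/(n\eps)})$ of them.
\end{thm}

Without any restriction on the samples we get the following.

\begin{thm}\label{thm:cost}
Fix $\eps\in(0,1/3]$ and let $n$ be large enough. For Boolean functions, as well as for real-valued ones:
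\begin{enumerate}
\item The optimal cost of a classical distribution-free tester is between $1.144^n$ and $1.155^n$.
\item The optimal cost with quantum queries is $\Omega(n^{-1/2}(4/3)^{n/4})$ and $O(n^{3/2}(4/3)^{n/4})$.
\end{enumerate}
\end{thm}

Our tester searches, from both ends of a violating pair, for a point lying between them. This idea underlies $2$-hop covers~\cite{CHKZ} and the use of transitive-closure spanners in monotonicity testing~\cite{BGJRW}. The sparsest $2$-transitive-closure spanner of the hypercube was determined in~\cite{BGJJRW}. That result concerns the number of intermediate points needed for an \emph{average} point, whereas an unknown distribution forces us to bound it for \emph{every} point. Our lower bound plants comparable pairs far from the middle layer, as in~\cite{HK05}. To get the sharp exponent, we allow a constant fraction of the planted points to conflict with one another, and we account for single queries that probe many planted pairs at once.

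\begin{remark}
We do not determine the classical exponent when the number of samples is unrestricted. Our hardest instances contain only about $1.19^n$ planted pairs, so with more than $1.092^n$ samples a tester sees both ends of one of them. The bound $1.144^n$ comes from easier instances with more pairs. We also do not improve any bound for the uniform distribution.
\end{remark}

\section{Preliminaries}
\subsection{Violating Pairs and Quantum Queries}
A pair $a\le b$ is \emph{violating} if $f(a)>f(b)$. We use the following standard fact.

\begin{fact}\label{fact:cover}
If $C\subseteq\{0,1\}^n$ contains an endpoint of every violating pair, then $\D(C)\ge\eps_\D(f)$.
\end{fact}
\begin{proof}
Let $g(x)=\max\{f(y): y\le x,\ y\notin C\}$, where the maximum of the empty set is taken to be $\min f$. Then $g$ is monotone and agrees with $f$ outside $C$.
\end{proof}

We need two results about quantum algorithms. The first is amplitude amplification~\cite{BHMT}: if an experiment making one query succeeds with probability at least $p$, then a successful outcome can be found with probability $0.99$ using $O(1/\sqrt p)$ quantum queries. The second is the hybrid argument of~\cite{BBBV}.

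\begin{fact}\label{fact:hybrid}
Suppose that $f$ and $g$ agree outside a set $Z$. Run a $q$-query quantum algorithm on $g$, and let $w_t(Z)$ be the squared amplitude that its $t$th query places on $Z$. Then its acceptance probabilities on $f$ and on $g$ differ by at most $4\sum_{t=1}^q\sqrt{w_t(Z)}$.
\end{fact}

\subsection{A Numerical Inequality}
For $\theta\in(0,1]$ let $\phi(\theta)=(1-\beta^{-1/\theta})^\theta$. The value of $\beta$ is the one that makes $\phi(1/2)=1/2$.

\begin{fact}\label{fact:phi}
For all $\theta\in(0,1)$ we have $\phi(\theta)+\phi(1-\theta)\ge1$.
\end{fact}
\begin{proof}
Put $z=(\ln\beta)/\theta$ and $\psi(z)=\ln(1-e^{-z})$, so that $\ln\phi(\theta)=\theta\psi(z)$. Differentiating twice, and using $\psi''(z)=-1/(4\sinh^2(z/2))\ge-1/z^2$, we get
\[
\frac{\phi''(\theta)}{\phi(\theta)}=\big(z\psi'(z)-\psi(z)\big)^2+\frac{z^2\psi''(z)}{\theta}
\ge\left(\frac{z}{e^z-1}+\ln\frac1{1-e^{-z}}\right)^2-\frac1\theta .
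\]
If $\theta\ge1/3$ then $z<0.44$ and $e^{-z}>0.649$. Since $z/(e^z-1)\ge1-z/2$, the right-hand side is at least $(0.78+1.04)^2-3>0$. Thus $\phi$ is convex on $[1/3,1]$, and for $\theta\in[1/3,2/3]$ the sum is at least $2\phi(1/2)=1$.

By symmetry it remains to consider $\theta\le1/3$. The function $\phi$ is decreasing, so on an interval $(\theta_1,\theta_2]$ the sum is at least $\phi(\theta_2)+\phi(1-\theta_1)$. The following lower bounds finish the proof.
\[
\begin{array}{c|cccc}
(\theta_1,\theta_2]&(0,\frac15]&(\frac15,\frac14]&(\frac14,\frac3{10}]&(\frac3{10},\frac13]\\[2pt]\hline
\phi(\theta_2)&0.874&0.813&0.748&0.705\\
\phi(1-\theta_1)&0.133&0.235&0.269&0.307
\end{array}
\]
\end{proof}

\subsection{Two Opposite Layers}\label{sec:layers}
Let $n$ be odd and $1\le k<n/2$. Write $L$ and $U$ for the sets of points of weight $k$ and $n-k$, respectively. Call $x$ \emph{low} if $|x|<n/2$ and \emph{high} otherwise. The lower bound is governed by the two quantities
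\[
R=\binom nk\Big/\binom{n-k}k,\qquad Q=\binom{n-k}k\Big/\binom{(n-1)/2}k .
\]
For low $x$ and $b\in U$, let $p(x,b)$ be the probability that $a\le x$, where $a$ is uniform among the points of $L$ below $b$. For high $x$ and $a\in L$, let $p(x,a)$ be the probability that $x\le b$, where $b$ is uniform among the points of $U$ above $a$.

\begin{fact}\label{fact:layers}
Let $a\in L$ and $b\in U$ be uniform and independent.
\begin{enumerate}
\item $\Pr[a\le b]=1/R$, also after conditioning on $b$.
\item If $x$ is low, then always $p(x,b)\le1/Q$, and $\E[p(x,b)]=\Pr[a\le x]\le1/(QR)$.
\item If $x$ is high, then always $p(x,a)\le1/Q$, and $\E[p(x,a)]=\Pr[x\le b]\le1/(QR)$.
\end{enumerate}
\end{fact}
\begin{proof}
Of the $\binom nk$ points of $L$, exactly $\binom{n-k}k$ lie below any given point of $U$, and at most $\binom{(n-1)/2}k$ lie below any given low point. Also, a uniform point of $L$ below a uniform point of $U$ is uniform in $L$. This gives the first two items, and the third follows by complementing all bits.
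\end{proof}

Let $H$ be the binary entropy function, and take $k=\lfloor\alpha n\rfloor$ for a fixed $\alpha\in(0,1/2)$. In Stirling's formula the factors of $\sqrt n$ cancel, and so
\begin{equation}\label{eq:stirling}
\begin{aligned}
\log_2R&=\Big(H(\alpha)-(1-\alpha)H\big(\tfrac\alpha{1-\alpha}\big)\Big)n+O(1),\\
\log_2Q&=\Big((1-\alpha)H\big(\tfrac\alpha{1-\alpha}\big)-\tfrac12H(2\alpha)\Big)n+O(1).
\end{aligned}
\end{equation}

\section{Proofs}
\subsection{Proof of Theorem~\ref{thm:upper}}
Consider $a<b$ that have $u$ common zeros and $v$ common ones, and differ in the remaining $r\ge1$ coordinates. For $0\le j\le r$, there are $\binom rj$ points between $a$ and $b$ at distance $j$ from $a$. They form a $1/A_j$ fraction of the points at distance $j$ above $a$, and a $1/B_j$ fraction of the points at distance $r-j$ below $b$, where
\[
A_j=\binom{u+r}j\Big/\binom rj,\qquad B_j=\binom{v+r}{r-j}\Big/\binom rj .
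\]
The main point is that some level can be reached cheaply from both sides.

\begin{lemma}\label{lem:level}
There is $j$ such that $\max(A_j,B_j)\le n(n+1)\beta^n$.
\end{lemma}
\begin{proof}
If $u=0$ take $j=r$, and if $v=0$ take $j=0$. In both cases $A_j=B_j=1$, so assume that $u,v\ge1$. For $0\le i<r$ we have
\begin{equation}\label{eq:ratios}
\frac{A_{i+1}}{A_i}=1+\frac u{r-i},\qquad\frac{B_i}{B_{i+1}}=1+\frac v{i+1}.
\end{equation}
As $A_0=1<B_0$ and $A_r>1=B_r$, there is $j<r$ with $A_j\le B_j$ and $A_{j+1}\ge B_{j+1}$. Both ratios in~\eqref{eq:ratios} exceed $1$, so we may choose $\theta\in(0,1)$ for which the sequence $G_i=A_i^\theta B_i^{1-\theta}$ satisfies $G_j=G_{j+1}$. By~\eqref{eq:ratios} the ratio $G_{i+1}/G_i$ increases with $i$, and hence $G_j=G_{j+1}=\min_iG_i$.

We now bound this minimum. Let $\lambda=1-\beta^{-1/\theta}$ and $\mu=1-\beta^{-1/(1-\theta)}$. Since binomial probabilities are at most $1$,
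\[
\frac1{A_i}\ge\binom ri\lambda^i(1-\lambda)^{u+r-i},\qquad
\frac1{B_i}\ge\binom ri\mu^{r-i}(1-\mu)^{v+i}.
\]
Raise these inequalities to the powers $\theta$ and $1-\theta$ and multiply them. As $(1-\lambda)^\theta=(1-\mu)^{1-\theta}=1/\beta$ and $u+v+r=n$, we get
\[
\frac1{G_i}\ge\binom ri\phi(\theta)^i\phi(1-\theta)^{r-i}\beta^{-n}.
\]
Summing over $i$ and applying Fact~\ref{fact:phi} gives $\sum_i1/G_i\ge\beta^{-n}$, so $G_j\le(n+1)\beta^n$. Finally, $A_j\le G_j$ and $B_j\le(1+v)B_{j+1}\le nG_{j+1}$.
\end{proof}

A \emph{probe} from a point $x$ chooses a direction (up or down) and a distance in $\{0,\ldots,n\}$, both uniformly. It then queries a uniformly random point $y$ at that distance above or below $x$, if one exists. It \emph{succeeds} if $x$ and $y$ form a violating pair. Call $x$ \emph{exposed} if a probe from $x$ succeeds with probability at least
\[
p_0=\frac1{4n(n+1)^2\beta^n}.
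\]

We claim that every violating pair $a<b$ has an exposed endpoint. Take $j$ from Lemma~\ref{lem:level}. Since $f(a)>f(b)$, every $y$ between $a$ and $b$ satisfies $f(y)<f(a)$ or $f(y)>f(b)$. One of these two inequalities holds for at least half of the $\binom rj$ such points at distance $j$ from $a$. If it is the first, a probe from $a$ succeeds with probability at least $\frac1{2(n+1)}\cdot\frac1{2A_j}\ge p_0$. If it is the second, the same holds for a probe from $b$, with $B_j$ in place of $A_j$.

By Fact~\ref{fact:cover}, if $\eps_\D(f)\ge\eps$ then the exposed points have mass at least $\eps$. The tester draws $\lceil3/\eps\rceil$ samples, makes $\lceil3/p_0\rceil$ probes from each, and rejects if some probe succeeds. It never rejects a monotone function, and it rejects a far one with probability at least $1-2e^{-3}>2/3$.

The quantum tester draws the same samples. If one of them is exposed, then a probe from a uniformly chosen sample succeeds with probability $\Omega(\eps p_0)$. Amplitude amplification finds such a probe with $O(1/\sqrt{\eps p_0})$ queries.\qed

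\subsection{The Lower Bound for a Given Pair of Layers}
Both of our lower bounds follow from the next lemma.

\begin{lemma}\label{lem:lower}
There is an absolute constant $c>0$ such that the following holds for all large enough odd $n$. Let $k,R,Q$ be as in Section~\ref{sec:layers}, and let $\eps\le1/3$ satisfy $\eps^2R\ge1/c$. Then every distribution-free tester for Boolean functions that draws $s\le c\min(\sqrt{\eps R},Q/n)$ samples makes at least $cQ/(\eps n)$ classical queries, or at least $c\sqrt{Q/(\eps n)}$ quantum queries if its queries are quantum.
\end{lemma}

\paragraph{The instances.}
Let $N=\lfloor\eps R/1000\rfloor$. We define a random instance $(f,\D)$ that depends on a parameter $\eta$. The yes case is $\eta=0$ and the no case is $\eta=3\eps$.

Independently for each $i\in[N]$, declare $i$ to be \emph{linked} with probability $\eta$. If $i$ is linked, draw $(a_i,b_i)\in L\times U$ uniformly subject to $a_i\le b_i$. Otherwise draw $a_i\in L$ and $b_i\in U$ uniformly and independently. Either way, each of $a_i$ and $b_i$ is uniform on its layer. Call $i$ \emph{alive} if there is no $j\ne i$ with $a_j\le b_i$, and define $f$ as follows.
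\begin{itemize}
\item For low $x$, $f(x)=1$ if and only if $a_i\le x$ for some $i$.
\item For high $x$, $f(x)=0$ if and only if $x\le b_i$ for some alive $i$.
\end{itemize}
The distribution $\D$ picks a uniform $i\in[N]$ and outputs $a_i$ or $b_i$, each with probability $1/2$.

The function $f$ is monotone on the low points and on the high points. A violating pair $x\le y$ must therefore satisfy $a_j\le x\le y\le b_i$ with $i$ alive, which forces $j=i$. In the yes case, some $i$ has $a_i\le b_i$ with probability at most $N/R$. Hence $f$ is monotone with probability at least $0.999$.

In the no case, $\eps N$ exceeds any given constant once $c$ is small enough. By Chebyshev's inequality, at least $2.5\eps N$ indices are linked with probability at least $0.99$. The expected number of indices that are not alive is at most $N^2/R\le\eps N/1000$. By Markov's inequality there are at most $0.5\eps N$ of them with probability at least $0.99$. If $i$ is linked and alive then $(a_i,b_i)$ is violating, so every monotone function disagrees with $f$ on one of these two points. Hence $\eps_\D(f)\ge2\eps N/(2N)=\eps$ with probability at least $0.98$.

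\paragraph{A view that does not depend on $\eta$.}
We may assume that the tester draws all of its samples first. Each sample is specified by an index and a side, and these choices are independent of the pairs $(a_i,b_i)$. Some index repeats with probability at most $s^2/N$. From now on, fix a sequence of indices and sides in which no index repeats.

Let $I_a$ be the set of indices for which $a_i$ was sampled, and $I_b$ the set for which $b_i$ was sampled. Let
\[
K=\{j\notin I_a\cup I_b:\ a_j\le b_i\text{ for some }i\in I_b\}.
\]
The \emph{view} $W$ consists of the sampled points, the set $K$, and the points $a_j$ for $j\in K$. It is a function of $(b_i)_{i\in I_b}$ and $(a_j)_{j\notin I_b}$. This list contains one point from each pair, so its entries are independent and uniform. It follows that $W$ has the same distribution in the yes case and in the no case.

The view determines a function $f_W$.
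\begin{itemize}
\item For low $x$, $f_W(x)=1$ if and only if $a_j\le x$ for some $j\in I_a\cup K$.
\item For high $x$, $f_W(x)=0$ if and only if $x\le b_i$ for some $i\in I_b$ such that no $j\in K$ has $a_j\le b_i$.
\end{itemize}
Let $E$ be the event that there are no distinct $i\in I_b$ and $j\in I_a\cup I_b$ with $a_j\le b_i$. By Fact~\ref{fact:layers}, $E$ fails with probability at most $s^2/R$. If $E$ holds, then $i\in I_b$ is alive exactly when no $j\in K$ has $a_j\le b_i$. In that case $f$ and $f_W$ agree outside the set
\[
Z=\{x\text{ low}:a_j\le x\text{ for some }j\notin I_a\cup K\}\ \cup\ \{x\text{ high}:x\le b_j\text{ for some }j\notin I_b\}.
\]

\paragraph{No point is likely to lie in $Z$.}
Call $W$ \emph{light} if
\[
\sum_{j\in I_b}p(x,b_j)\le\frac nQ\quad\text{for all low }x,\qquad
\sum_{j\in I_a\cup K}p(x,a_j)\le\frac nQ\quad\text{for all high }x .
\]
To see that this is likely, fix a high $x$ and let $X_j=Q\cdot p(x,a_j)$ for every $j\in[N]$. By Fact~\ref{fact:layers}, these are independent variables in $[0,1]$ whose expectations sum to at most $N/R\le1$. Thus $\E[e^{\sum_jX_j}]\le e^{e-1}$, and $\Pr[\sum_jX_j>n]\le e^{e-1-n}$. The same bound holds for a low $x$ with the points $b_j$. By a union bound, $W$ is light except with probability $2^ne^{e-1-n}=o(1)$.

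Now condition on a light $W$. The pairs remain independent, with the following distributions. For $j\in I_a\cup K$ we have conditioned only on the value of $a_j$, and for $j\in I_b$ only on the value of $b_j$. Such an index is still linked with probability $\eta$. For every other $j$, we have conditioned on $a_j$ lying below none of the sampled points $b_i$. This event has probability at least $1-s/R\ge1/2$, so the conditioning at most doubles probabilities. Therefore, for high $x$, Fact~\ref{fact:layers} gives
\[
\Pr[x\in Z\mid W]\le\sum_{j\notin I_b}\Pr[x\le b_j\mid W]\le\eta\sum_{j\in I_a\cup K}p(x,a_j)+\frac{2N}{QR},
\]
and for low $x$ it gives
\[
\Pr[x\in Z\mid W]\le\sum_{j\notin I_a\cup K}\Pr[a_j\le x\mid W]\le\eta\sum_{j\in I_b}p(x,b_j)+\frac{2N}{QR}.
\]
In both the yes case and the no case we conclude that
\begin{equation}\label{eq:delta}
\Pr[x\in Z\mid W]\le\delta:=\frac{4\eps n}Q\qquad\text{for every }x\in\{0,1\}^n .
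\end{equation}

\paragraph{Comparing two runs.}
In the \emph{ideal run}, the tester receives the same sample points, but they are labeled by $f_W$ and its queries are answered by $f_W$. The acceptance probability of the ideal run is the same in the yes case and in the no case. Given $W$, the ideal run is independent of $Z$.

Suppose that $W$ is light. By~\eqref{eq:delta}, some sample point lies in $Z$ with probability at most $s\delta$. If the tester makes $q$ classical queries, then the ideal run queries a point of $Z$ with probability at most $q\delta$. When neither happens and $E$ holds, the real run and the ideal run coincide.

If the queries are quantum, then~\eqref{eq:delta} gives $\E[w_t(Z)\mid W]\le\delta$ for each query of the ideal run. By Fact~\ref{fact:hybrid} and Jensen's inequality, the term $q\delta$ is then replaced by $4q\sqrt\delta$.

Altogether, in either case, the real and the ideal acceptance probabilities differ by at most
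\[
\frac{s^2}N+\frac{s^2}R+o(1)+s\delta+
\begin{cases}q\delta&\text{for classical queries,}\\4q\sqrt\delta&\text{for quantum queries.}\end{cases}
\]
If $q$ is below the bound in Lemma~\ref{lem:lower} and $c$ is small enough, this is at most $0.1$. The real acceptance probabilities in the two cases then differ by at most $0.2$. However, a correct tester accepts with probability at least $2/3-0.001$ in the yes case and at most $1/3+0.02$ in the no case. This contradiction proves Lemma~\ref{lem:lower}.\qed

\subsection{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:cost}}
We may assume that $n$ is odd. For even $n$, take the instances in dimension $n-1$ and add a coordinate that $f$ ignores and that $\D$ sets to $0$. This affects our bounds only by constant factors, which the slack in the estimates below absorbs.

Take $k=\lfloor n/3\rfloor$. By~\eqref{eq:stirling},
\[
Q=\Theta(\beta^n),\qquad R=\Theta\big((3/2^{4/3})^n\big).
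\]
Since $3/2^{4/3}>1.19>1.09^2>1.05^2$, the hypotheses of Lemma~\ref{lem:lower} hold for large $n$ whenever $\eps\ge1.05^{-n}$ and $s\le\sqrt\eps\cdot1.09^n$. This proves Theorem~\ref{thm:lower}.

The upper bounds in Theorem~\ref{thm:cost} follow from Theorem~\ref{thm:upper}, as $\beta<1.155$. For the lower bounds it suffices to consider Boolean functions.

For the first item, take $k=\lfloor0.39n\rfloor$. By~\eqref{eq:stirling}, for large $n$ we have $\sqrt R\ge2^{0.1946n}$ and $Q\ge2^{0.1952n}$, whereas $1.144<2^{0.1941}$. A classical tester of cost at most $1.144^n$ would therefore contradict Lemma~\ref{lem:lower}.

For the second item, note that $(4/3)^{1/4}<1.075$. A tester of cost at most $(4/3)^{n/4}$ thus draws fewer than $\sqrt\eps\cdot1.09^n$ samples. By Theorem~\ref{thm:lower} it makes $\Omega(n^{-1/2}(4/3)^{n/4})$ quantum queries.\qed

\end{document}
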